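\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Hp}{\mathbb H^+}
\newcommand{\Hm}{\mathbb H^-}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of the pre-Bers embedding theorem]{Pointwise estimates, quasiconformal reflections,\\ and the pre-Bers embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Matsuzaki and Wei that the pre-Schwarzian derivative identifies the integrable Teichm\"uller space $T_p$, $p\geq1$, biholomorphically with an open subset of an analytic Besov space. The proof rests on two pointwise estimates and is the same for every $p$. It also produces a local holomorphic section through every $p$-integrable Beltrami coefficient.
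\end{abstract}

\maketitle

\section{Introduction}

Integrable Teichm\"uller spaces are cut out of the universal Teichm\"uller space by an integrability condition on Beltrami coefficients. The square-integrable case, which underlies the theory of Weil--Petersson curves, goes back to Cui \cite{Cu}, Takhtajan and Teo \cite{TT}, and Shen \cite{Sh}. Exponents $p\geq2$ were treated by Guo \cite{Gu} and by Tang and Shen \cite{TS}. Wei and Matsuzaki \cite{WM} obtained the embedding by Schwarzian derivatives for all $p\geq1$. Matsuzaki and Wei \cite{MW} then obtained the embedding by pre-Schwarzian derivatives in the same range, and this is applied to analysis on Weil--Petersson curves in \cite{Ma}. Our purpose is to simplify the proof of their theorem.

Let $\mathbb H^\pm$ be the upper and lower half-planes. We write $dA$ for Euclidean area, $d\omega=dA/|\im z|^2$ for hyperbolic area, and $\|\cdot\|_p$ for the norm of $L^p(d\omega)$. Throughout, $1\leq p<\infty$. Let $M$ be the open unit ball of $L^\infty(\Hp)$, and give $M_p=M\cap L^p(d\omega)$ the norm $\|\cdot\|_p+\|\cdot\|_\infty$. For $\mu\in M$, let $F^\mu$ be the quasiconformal homeomorphism of $\mathbb C$ that fixes $0$ and $1$ and has complex dilatation $\mu$ on $\Hp$ and $0$ on $\Hm$. On $\Hm$ we put
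$$
L(\mu)=\log (F^\mu)',\qquad S(\mu)=J(L(\mu)),\qquad\text{where}\quad J(\Phi)=\Phi''-\tfrac12(\Phi')^2 .
$$
Thus $S(\mu)$ is the Schwarzian derivative $S_{F^\mu}$. Two coefficients are Teichm\"uller equivalent if $F^\mu=F^\nu$ on $\Hm$. By the normalization, this happens exactly when $S(\mu)=S(\nu)$. The quotients of $M$ and $M_p$, with their quotient topologies, are the universal Teichm\"uller space $T$ and the $p$-integrable Teichm\"uller space $T_p$. The injections $\alpha([\mu])=S(\mu)$ and $\beta([\mu])=L(\mu)$ are the Bers and the pre-Bers embeddings.

For holomorphic functions on $\Hm$, set
$$
\|\Psi\|_{\cA_q}=\|(\im z)^2\Psi\|_q,\qquad
\|\Phi\|_{\cB_q}=\|(\im z)\Phi'\|_q\qquad(1\leq q\leq\infty),
$$
$$
\|\Phi\|_{\rm BMOA}^2=\sup_I\frac1{|I|}\int_{\widehat I}|\im z|\,|\Phi'|^2\,dA,\qquad
\|\Phi\|_{\hB_p}=\|\Phi''\|_{\cA_p}+\|\Phi\|_{\rm BMOA}.
$$
Here $\widehat I\subset\Hm$ is the square based on a bounded interval $I\subset\mathbb R$. Finiteness of these norms defines the Banach spaces $\cA_q$ and $\hB_p$, where functions $\Phi$ are taken modulo constants. The theorem in question \cite[Theorems 3.4, 3.10, 3.12 and 5.1]{MW} says that $L:M_p\to\hB_p$ is holomorphic, that $\alpha$ and $\beta$ map $T_p$ homeomorphically onto the open sets $\alpha(T)\cap\cA_p$ and $\beta(T)\cap\hB_p$, and that $J$ is biholomorphic between these sets.

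The proof in \cite{MW}, together with \cite{WM}, has three main parts. First, $L$ is estimated by integrating a variational formula for $p>2$; a similar estimate for $S$ then carries the result to $p>1$, and from there to $p=1$. Second, local sections of $S$ are built at representatives that are bi-Lipschitz in the hyperbolic metric, and these are found by an induction with Ahlfors--Weill extensions. Third, the image is identified by Cui's argument, which depends on an extension theorem of Becker and Pommerenke \cite{BP}. We need neither the variational formulas, nor the special representatives, nor that extension theorem.

Section \ref{sec2} collects elementary facts on the function spaces and shows that $J$ is injective on all of $\hB_p$ (Proposition \ref{J}).

Section \ref{sec3} proves that $\Phi=L(\mu)$ satisfies
$$
|\Phi''(z)|+|\Phi'(z)|^2\leq C\int_{\Hp}\frac{|\mu(w)|}{|w-z|^4}\,dA(w)
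$$
(Lemma \ref{pointwise}). Since $|\mu|$ enters to the first power, one integration bounds $L$ for every $p\geq1$ (Theorem \ref{holo}). The closest earlier estimates that we know are those of Astala and Zinsmeister \cite{AZ} for the Schwarzian derivative and of Dyn'kin \cite{Dy} for the pre-Schwarzian derivative. Both use square means of $\mu$, and the former gives the range $p\geq2$; see \cite[Remark 3.3]{WM}.

In Section \ref{sec4} we show that Ahlfors' classical section \cite{Ah1} preserves $p$-integrability at an arbitrary base point (Theorem \ref{section}). The formula is the one used in \cite{WM}, but we take a reflection attached to the curve rather than to a representative. The size of the domain of the section is then controlled by the supremum norm of the base point alone, and an approximation by dilations identifies the image (Corollary \ref{image}).

Section \ref{sec5} assembles the embedding theorem (Theorem \ref{main}). The results we quote are classical, and none of them concerns hyperbolic integrability. The further topics of \cite{MW}, on the disk model, invariant metrics and circle diffeomorphisms, are not considered here.

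\section{Analytic Besov functions}\label{sec2}

We write $X\lesssim Y$ if $X\leq CY$, where $C$ depends only on $p$ and, when Beltrami coefficients occur, on a bound $k<1$ for their supremum norms. The hyperbolic disk with center $z$ and radius $R$ is denoted by $D(z,R)$.

Let $f$ be holomorphic on $\Hm$, and let $u=|\im z|^n|f|$ with $n=1$ or $2$. The Euclidean disk with center $z$ and radius $|\im z|/2$ lies in $D(z,1)$. The mean value inequality for $|f|^p$ on this disk gives
\begin{equation}\label{mean}
u(z)^p\lesssim\int_{D(z,1)}u^p\,d\omega .
\end{equation}
Hence, if $\|u\|_p<\infty$, then $u(z)\to0$ as $z$ leaves every compact subset of $\Hm$. Moreover $\|u\|_\infty\lesssim\|u\|_p$, and therefore $\|u\|_{2p}\lesssim\|u\|_p$.

The next inequalities are standard; compare \cite[Section 2]{MW}.

\begin{lemma}\label{norms}
Every holomorphic function $\Phi$ on $\Hm$ satisfies
$\|\Phi\|_{\cB_\infty}\lesssim\|\Phi\|_{\rm BMOA}\lesssim\|\Phi\|_{\cB_{2p}}$.
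If $\|\Phi\|_{\cB_\infty}<\infty$, then also $\|\Phi\|_{\cB_{2p}}\lesssim\|\Phi''\|_{\cA_p}$.
\end{lemma}

\begin{proof}
The first inequality is the mean value inequality for $|\Phi'|^2$ on the above Euclidean disk, which lies in a square $\widehat I$ with $|I|=2|\im z|$. The second is H\"older's inequality for the product of $|(\im z)\Phi'|^2$ and $1_{\widehat I}\,|\im z|/|I|$. Indeed, for the conjugate exponent $p'\in(1,\infty]$, the norm of the latter function in $L^{p'}(d\omega)$ is finite and independent of $I$.

If $\|\Phi\|_{\cB_\infty}<\infty$, then $\Phi'(x-iy)\to0$ as $y\to\infty$. With $u=|\im z|^2|\Phi''|$, integration along a vertical line gives
$$
y|\Phi'(x-iy)|\leq\int_1^\infty u(x-isy)\,\frac{ds}{s^2}.
$$
The function $x-iy\mapsto u(x-isy)$ has norm $s^{1/(2p)}\|u\|_{2p}$ in $L^{2p}(d\omega)$. By Minkowski's inequality, $\|\Phi\|_{\cB_{2p}}\leq2\|u\|_{2p}\lesssim\|u\|_p$.
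\end{proof}

\begin{proposition}\label{J}
The map $J:\hB_p\to\cA_p$ is holomorphic and injective.
\end{proposition}

\begin{proof}
We have $\|\Phi_1'\Phi_2'\|_{\cA_p}\leq\|\Phi_1\|_{\cB_{2p}}\|\Phi_2\|_{\cB_{2p}}$. By Lemma \ref{norms}, $J$ is thus a continuous polynomial of degree two, and so it is holomorphic.

Suppose that $J(\Phi_1)=J(\Phi_2)$. Then $f=\Phi_1'-\Phi_2'$ solves $f'=\frac12(\Phi_1'+\Phi_2')f$. Since $\|\Phi_j\|_{\cB_{2p}}<\infty$, we have $t\Phi_j'(-it)\to0$ as $t\to\infty$, and hence $tf(-it)\to0$. If $f\not\equiv0$, then $f$ has no zeros and $|(f'/f)(-it)|\leq1/t$ for large $t$. This makes $t|f(-it)|$ positive and eventually nondecreasing, a contradiction.
\end{proof}

\section{The pre-Schwarzian derivative map}\label{sec3}

We recall the solution of the Beltrami equation; see \cite[Chapter V]{Ah2} or \cite[Chapter 5]{AIM}. Let $B$ be the Beurling transform. For each $k<1$ there is $r>2$ such that $k\|B\|_{L^r\to L^r}<1$, where $L^r=L^r(\mathbb C,dA)$. Let $f$ be a quasiconformal homeomorphism of $\mathbb C$ whose dilatation $m$ has compact support and satisfies $|m|\leq k$. If $f(\zeta)=\zeta+O(1/\zeta)$ at infinity, then for every $\zeta\in\mathbb C$,
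\begin{equation}\label{principal}
f(\zeta)=\zeta+\frac1\pi\int_{\mathbb C}\frac{h(\tau)}{\zeta-\tau}\,dA(\tau),
\qquad\text{where } h\in L^r,\quad h=m+mBh .
\end{equation}

Reading off the Schwarzian derivative from the expansion of \eqref{principal} at infinity is a familiar device; see \cite[Appendix A]{Li} for a recent use. We also read off the pre-Schwarzian derivative, from the value at the origin.

\begin{lemma}\label{pointwise}
Let $\mu\in M$ with $\|\mu\|_\infty\leq k$, and let $\Phi=L(\mu)$. Then
$$
|\Phi''(z)|+|\Phi'(z)|^2\leq C(k)\int_{\Hp}\frac{|\mu(w)|}{|w-z|^4}\,dA(w)\qquad(z\in\Hm).
$$
\end{lemma}

\begin{proof}
Fix $z$, and denote the integral by $E$. We may assume that $E>0$. Put $F=F^\mu$ and
$$
f(\zeta)=\frac{F'(z)}{F(z+1/\zeta)-F(z)}+\frac{\Phi'(z)}2 .
$$
This map is $F$ composed on both sides with M\"obius transformations. Its dilatation satisfies $|m(\zeta)|=|\mu(z+1/\zeta)|$, with $\mu=0$ on $\Hm$. Hence $m$ has compact support and $\|m\|_{L^1}=E$. Taylor expansion of $F$ at $z$ gives $f(\zeta)=\zeta-S_F(z)/(6\zeta)+O(\zeta^{-2})$, and $F(\infty)=\infty$ gives $f(0)=\Phi'(z)/2$. By \eqref{principal},
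$$
S_F(z)=-\frac6\pi\int_{\mathbb C}h\,dA,\qquad
\Phi'(z)=-\frac2\pi\int_{\mathbb C}\frac{h(\tau)}\tau\,dA(\tau).
$$

Since $|m|\leq1$, we have $\|m\|_{L^s}\leq E^{1/s}$ for all $s\geq1$. Let $r'<2$ be the exponent conjugate to $r$. We use the equation $h=m+mBh$ twice, first in $L^r$ and then in $L^1$:
$$
\|h\|_{L^r}\lesssim E^{1/r},\qquad
\|h\|_{L^1}\leq E+\|m\|_{L^{r'}}\|Bh\|_{L^r}\lesssim E .
$$
Thus $|S_F(z)|\lesssim E$. Next, split the integral for $\Phi'(z)$ at $|\tau|=\rho=E^{1/2}$, and apply H\"older's inequality to the inner part. This gives
$$
|\Phi'(z)|\lesssim\rho^{1-2/r}\|h\|_{L^r}+\rho^{-1}\|h\|_{L^1}\lesssim E^{1/2}.
$$
The lemma follows because $\Phi''=S_F+\frac12(\Phi')^2$.
\end{proof}

To pass from bounds to holomorphy we use, as in \cite{MW}, two standard facts. By the Ahlfors--Bers theorem \cite{AB}, $F^{\mu+t\nu}(z)$ is holomorphic in $t$ as long as $\mu+t\nu\in M$. A locally bounded map from an open subset of a complex Banach space into another such space is holomorphic if it is holomorphic on complex lines \cite[Theorem 14.9]{Ch}.

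\begin{theorem}\label{holo}
If $\mu\in M_p$ and $\|\mu\|_\infty\leq k$, then
$$
\|L(\mu)\|_{\hB_p}+\|S(\mu)\|_{\cA_p}\leq C(p,k)\|\mu\|_p .
$$
The maps $L:M_p\to\hB_p$ and $S:M_p\to\cA_p$ are holomorphic.
\end{theorem}

\begin{proof}
For $z\in\Hm$, the map $w\mapsto1/(w-z)$ takes $\Hp$ onto a disk of diameter $1/|\im z|$. Hence the kernel $(\im z)^2(\im w)^2/|w-z|^4$ has integral $\pi/4$ against $d\omega$ in $w$, and by symmetry also in $z$. By Jensen's inequality and Fubini's theorem, it defines an operator of norm at most $\pi/4$ from $L^p(\Hp,d\omega)$ to $L^p(\Hm,d\omega)$. For $\Phi=L(\mu)$, Lemma \ref{pointwise} therefore yields
$$
\|\Phi''\|_{\cA_p}+\|\Phi\|_{\cB_{2p}}^2\lesssim\|\mu\|_p .
$$
The left side dominates $\|S(\mu)\|_{\cA_p}$. Lemma \ref{norms} shows first that $\|\Phi\|_{\cB_\infty}<\infty$, and then that $\|\Phi\|_{\rm BMOA}\lesssim\|\Phi''\|_{\cA_p}$. This proves the estimate. In particular, $L$ is locally bounded.

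Let $\nu\in M_p$ with $\|\mu\|_\infty+\|\nu\|_\infty<1$. Fix the additive constants by requiring the value $0$ at $-i$. Then $L(\mu+t\nu)(z)$ is holomorphic in $(t,z)$, and for $|t|\leq1$ it has the pointwise expansion $\sum_{n\geq0}\Phi_n(z)t^n$, where
$$
\Phi_n(z)=\frac1{2\pi}\int_0^{2\pi}L(\mu+e^{i\theta}\nu)(z)\,e^{-in\theta}\,d\theta .
$$
By the estimate and Minkowski's inequality, the $\Phi_n$ are bounded in $\hB_p$. So the series converges in norm for $|t|<1$. Hence $L$ is holomorphic, and so is $S=J\circ L$.
\end{proof}

\begin{remark}
The constants in \cite[Lemma 3.2]{WM} and \cite[Proposition 3.1, Theorem 3.4]{MW} are stated without reference to $\|\mu\|_\infty$. The dependence on $k$ is harmless for the embedding theorem, but it cannot be omitted: $\|L(\mu)''\|_{\cA_p}$ and $\|S(\mu)\|_{\cA_p}$ are unbounded on $\{\mu\in M_p:\|\mu\|_p<\delta\}$ for every $\delta>0$.

To see this, take $\mu\in M$ such that $F^\mu(z)=z^{1/2}$ on $\Hm$. Both norms are then infinite. Let $\mu_n$ equal $\mu$ on $D(i,n)\setminus D(i,1/n)$ and $0$ elsewhere. Then $F^{\mu_n}\to F^\mu$ locally uniformly, so both norms for $\mu_n$ tend to infinity by Fatou's lemma. For $s<n$, precompose $F^{\mu_n}$ with a quasiconformal map, radial in the coordinate $(z-i)/(z+i)$, that is the identity outside $D(i,n)$ and takes $D(i,s)$ conformally onto $D(i,1/n)$. The new dilatation is equivalent to $\mu_n$ and vanishes off $D(i,n)\setminus D(i,s)$. Its $p$-norm tends to $0$ as $s\to n$.
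\end{remark}

\section{Local sections of the Schwarzian derivative map}\label{sec4}

We quote the construction by which Ahlfors \cite{Ah1} proved that $\alpha(T)$ is open in $\cA_\infty$. See also \cite[Chapters IV and VI]{Ah2}, \cite[Sections I.6 and II.4]{Le}, and \cite{Su}.

\begin{proposition}[Ahlfors]\label{ahlfors}
For each $k<1$ there are $C_0\geq1$ and $\varepsilon_0>0$ with the following property. Let $F=F^\nu$ with $\|\nu\|_\infty\leq k$, and put $\Omega^\pm=F(\mathbb H^\pm)$ and $\Gamma=F(\mathbb R)$. Then there is an orientation-reversing homeomorphism $\lambda$ of $\mathbb C$ such that:
\begin{enumerate}
\item[(i)] $\lambda$ interchanges $\Omega^+$ and $\Omega^-$, fixes $\Gamma$ pointwise, and is $C_0$-bi-Lipschitz in the Euclidean metric.
\item[(ii)] If $\varphi$ is holomorphic on $\Omega^-$ and $\|(\varphi\circ F)(F')^2\|_{\cA_\infty}<\varepsilon_0$, then there is a quasiconformal homeomorphism $g$ of $\widehat{\mathbb C}$, conformal on $\Omega^-$ with $S_g=\varphi$, such that almost everywhere on $\Omega^+$,
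$$
\frac{g_{\bar w}}{g_w}=\frac{q\lambda_{\bar w}}{1+q\lambda_w},
\qquad q(w)=\tfrac12(w-\lambda(w))^2\varphi(\lambda(w)).
$$
\end{enumerate}
\end{proposition}

We pull the function $q$ back to $\Hp$. For $z\in\Hp$ and $\psi\in\cA_\infty$, define
$$
z^*=F^{-1}\circ\lambda\circ F(z)\in\Hm,\qquad
Q\psi(z)=\frac12\Bigl(\frac{F(z)-F(z^*)}{F'(z^*)}\Bigr)^2\psi(z^*).
$$
Then $q\circ F=Q\psi$ when $\psi=(\varphi\circ F)(F')^2$. The map $z\mapsto z^*$ may distort hyperbolic area by an unbounded factor. However, since $\psi$ is holomorphic, we only need to know that $z^*$ stays near $\bar z$.

\begin{lemma}\label{Q}
The linear operator $Q$ satisfies $\|Q\psi\|_\infty\leq2(1+C_0)^2\|\psi\|_{\cA_\infty}$ and $\|Q\psi\|_p\lesssim\|\psi\|_{\cA_p}$.
\end{lemma}

\begin{proof}
Comparing with a point of $\Gamma$ nearest to $F(z^*)=\lambda(F(z))$, and then using the Schwarz lemma, we get
$$
|F(z)-F(z^*)|\leq(1+C_0)\dist(F(z^*),\Gamma)\leq2(1+C_0)|\im z^*|\,|F'(z^*)| .
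$$
Thus $|Q\psi(z)|\leq2(1+C_0)^2u(z^*)$, where $u=|\im z|^2|\psi|$. This is the first inequality.

The map $z\mapsto\overline{F^{-1}\circ\lambda\circ F(z)}$ is a $K$-quasiconformal homeomorphism of $\mathbb C$ that fixes $\mathbb R$ pointwise, with $K$ depending only on $k$. All such homeomorphisms preserve $\Hp$, and they form a compact family under locally uniform convergence. Hence they move $i$ by a hyperbolic distance of at most some $R=R(k)$. The family is invariant under conjugation by affine automorphisms of $\Hp$, so the same bound holds at every point. (This is the qualitative form of Teichm\"uller's displacement theorem.) Therefore $D(z^*,1)\subset D(\bar z,R+1)$, and \eqref{mean} gives
$$
|Q\psi(z)|^p\lesssim\int_{D(\bar z,R+1)}u^p\,d\omega .
$$
Now integrate against $d\omega(z)$. Since all disks of radius $R+1$ have the same hyperbolic area, Fubini's theorem gives the second inequality.
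\end{proof}

\begin{theorem}\label{section}
For each $k<1$ there is $\varepsilon=\varepsilon(k)>0$ with the following property. For every $\nu\in M_p$ with $\|\nu\|_\infty\leq k$, there is a holomorphic map $\sigma_\nu$ from the open set
$$
V_\nu=\{\Psi\in\cA_p:\|\Psi-S(\nu)\|_{\cA_\infty}<\varepsilon\}\subset\cA_p
$$
into $M_p$ such that $S\circ\sigma_\nu={\rm id}$ and $\sigma_\nu(S(\nu))=\nu$.
\end{theorem}

\begin{proof}
Choose $\varepsilon\leq\varepsilon_0$ with $4C_0(1+C_0)^2\varepsilon\leq1$. For $\Psi\in V_\nu$, put $\psi=\Psi-S(\nu)$, which lies in $\cA_p$ by Theorem \ref{holo}. Take $g$ as in Proposition \ref{ahlfors} with $(\varphi\circ F)(F')^2=\psi$, and let $\sigma_\nu(\Psi)\in M$ be the dilatation of $g\circ F$ on $\Hp$. Then
$$
S(\sigma_\nu(\Psi))=S_{g\circ F}=\psi+S(\nu)=\Psi .
$$

Set $a=(\lambda\circ F)_{\bar z}/F_z$ and $b=(\lambda\circ F)_z/F_z$. These functions do not depend on $\Psi$, and $|a|,|b|\leq C_0$ almost everywhere. By the chain rule,
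$$
\sigma_\nu(\Psi)=\frac{\nu+a\,Q\psi}{1+b\,Q\psi}
=\nu+(a-b\nu)\sum_{n=0}^\infty(-b)^n(Q\psi)^{n+1}.
$$
By Lemma \ref{Q}, $Q$ is bounded from $\cA_p$ to $L^p(d\omega)\cap L^\infty$, and $\|b\,Q\psi\|_\infty\leq1/2$. So the terms of the series are continuous polynomials in $\psi$ with values in $L^p(d\omega)\cap L^\infty$, and the series converges there locally uniformly on $V_\nu$. Hence $\sigma_\nu$ is holomorphic into $M_p$. Its value at $\psi=0$ is $\nu$.
\end{proof}

Note that $V_\nu$ is defined by the $\cA_\infty$-norm, and that $\varepsilon$ does not depend on $\|\nu\|_p$. We combine this with approximation by dilations, which is familiar from the theory of asymptotically conformal maps (compare \cite{GS}).

\begin{corollary}\label{image}
$S(M_p)=S(M)\cap\cA_p$.
\end{corollary}

\begin{proof}
One inclusion is in Theorem \ref{holo}. For the other, let $\mu\in M$ with $\Psi=S(\mu)\in\cA_p$, and put $k=\|\mu\|_\infty$. Let $\gamma$ be a M\"obius transformation that takes the unit disk $\mathbb D$ onto $\Hm$. For $0<t<1$, let $\nu_t$ be the dilatation of $z\mapsto F^\mu(\gamma(t\gamma^{-1}(z)))$. Then $\|\nu_t\|_\infty\leq k$, and $\nu_t$ has compact support in $\Hp$. In particular, $\nu_t\in M_p$.

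Put $f=(\Psi\circ\gamma)(\gamma')^2$. By the chain rule for Schwarzian derivatives,
$$
\|\Psi-S(\nu_t)\|_{\cA_\infty}=\frac14\sup_{\zeta\in\mathbb D}\,(1-|\zeta|^2)^2|f(\zeta)-t^2f(t\zeta)| .
$$
Since $\Psi\in\cA_p$, the function $u(\zeta)=(1-|\zeta|^2)^2|f(\zeta)|$ tends to $0$ as $|\zeta|\to1$, by \eqref{mean}. The quantity under the supremum is at most $u(\zeta)+u(t\zeta)$, and it tends to $0$ locally uniformly in $\mathbb D$ as $t\to1$. Hence the supremum tends to $0$. For $t$ near $1$ we thus have $\Psi\in V_{\nu_t}\subset S(M_p)$.
\end{proof}

\section{Embeddings of integrable Teichm\"uller spaces}\label{sec5}

We can now deduce the theorem of Matsuzaki and Wei. In part (i), the sections pass through an arbitrary $\nu\in M_p$, whereas those of \cite{WM,MW} are based at bi-Lipschitz representatives.

\begin{theorem}\label{main}
Let $1\leq p<\infty$.
\begin{enumerate}
\item[(i)] The maps $L:M_p\to\hB_p$ and $S:M_p\to\cA_p$ are holomorphic and have open images. Each has a local holomorphic right inverse through every $\nu\in M_p$. The map $J:L(M_p)\to S(M_p)$ is biholomorphic.
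\item[(ii)] Let $F$ be a conformal map of $\Hm$ that extends to a quasiconformal homeomorphism of $\mathbb C$. The following are equivalent: {\rm(a)} some such extension has its dilatation in $M_p$; {\rm(b)} $\log F'\in\hB_p$; {\rm(c)} $S_F\in\cA_p$.
\item[(iii)] The maps $\alpha$ and $\beta$ are homeomorphisms of $T_p$ onto the open sets
$$
\alpha(T_p)=\alpha(T)\cap\cA_p\subset\cA_p,\qquad
\beta(T_p)=\beta(T)\cap\hB_p\subset\hB_p ,
$$
and they define the same complex Banach manifold structure on $T_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Holomorphy is Theorem \ref{holo}. Theorem \ref{section} gives the right inverses $\sigma_\nu$ of $S$ and shows that $S(M_p)$ is open. Since $J$ is continuous and injective on $\hB_p$ by Proposition \ref{J}, the set $L(M_p)=J^{-1}(S(M_p))$ is open too. On $V_\nu$, the inverse of $J$ is the holomorphic map $L\circ\sigma_\nu$. Consequently, $\sigma_\nu\circ J$ is a holomorphic right inverse of $L$ on $J^{-1}(V_\nu)$, and it sends $L(\nu)$ to $\nu$.

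(ii) After an affine normalization, $F=F^\mu$ for some $\mu\in M$. Then (a) implies (b) by Theorem \ref{holo}, and (b) implies (c) by Proposition \ref{J}. If (c) holds, Corollary \ref{image} gives $\nu\in M_p$ with $S(\nu)=S(\mu)$, and $F^\nu$ is the extension required in (a).

(iii) The images are $S(M_p)$ and $L(M_p)$. They are open by (i), and they have the stated form by (ii). The injections $\alpha$ and $\beta$ are continuous in the quotient topology because $S$ and $L$ are continuous. Their inverses are locally the right inverses from (i) followed by the projection $M_p\to T_p$, and so they are continuous. Finally, the transition map $\alpha\circ\beta^{-1}=J$ is biholomorphic by (i).
\end{proof}

\end{document}
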